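\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[height=22cm,width=16.5cm,hmarginratio={1:1}]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[1]
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\bT}{{\bf T}}
\newcommand{\bt}{{\bf t}}
\newcommand{\HH}{\mathcal H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\RR}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Mb}{\overline{\mathcal M}}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title[The $\lambda_{g-k}$ integrals and degree zero GW invariants]{The $\lambda_{g-k}$ integrals and degree zero Gromov--Witten invariants for smooth surfaces}
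\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k$ we give a closed formula, in jet variables, for the generating series of the $\lambda_{g-k}$ integrals on the moduli space of stable curves. Each term is a product of at most $k+1$ Bernoulli numbers and a Taylor coefficient of an explicit series that does not depend on the genus. The cases $k=0$ and $k=1$ correspond to the $\lambda_g$ theorem and to a theorem of Yang. We also solve the Getzler--Pandharipande recursion for the $\lambda_g\lambda_{g-2}$ integrals. This gives the degree zero Gromov--Witten invariants of all smooth projective surfaces in closed form.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Let $X$ be a smooth projective variety of dimension $D$. Its degree zero Gromov--Witten (GW) invariants are integrals over $\Mb_{g,n}\times X$ against the Euler class of $\mathbb E^\vee\boxtimes T_X$, where $\mathbb E$ is the Hodge bundle. Their genus $g$ generating series is denoted by $\mathcal F^X_{g,\deg=0}(\bt)$, where $\bt=(\bt^0,\bt^1,\dots)$ are the times with values in $H^*(X)$. For a polynomial $\varphi$ in the classes $\lambda_j=c_j(\mathbb E)$, put
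\[
\HH_g(\varphi;\bT)=\sum_{n}\sum_{i_1,\dots,i_n}\frac{T_{i_1}\cdots T_{i_n}}{n!}\int_{\Mb_{g,n}}\psi_1^{i_1}\cdots\psi_n^{i_n}\varphi .
\]
Closed formulas for $\mathcal F^X_{g,\deg=0}$ are known when $g\le1$ or $D\ge3$; see \cite{DLYZ} and the account in \cite{Ya}. Let $g\ge2$. For a point the series is $\HH_g(\lambda_0;\bT)$. For a curve and a surface, Getzler and Pandharipande \cite{GP} show that
\begin{align}
(-1)^g\mathcal F^X_{g,\deg=0}(\bt)&=\int_X\bigl(\HH_g(\lambda_g;\bt)-c_1(X)\HH_g(\lambda_{g-1};\bt)\bigr), && D=1,\label{curve}\\
\mathcal F^X_{g,\deg=0}(\bt)&=\int_X\bigl(c_1(X)^2\HH_g(\lambda_g\lambda_{g-2};\bt)-c_1(X)\HH_g(\lambda_g\lambda_{g-1};\bt)\bigr), && D=2.\label{surface}
\end{align}

Let $V(\bT)$ be the power series solution of $V=\sum_{i\ge0}T_iV^i/i!$, and let $V_m=\p^mV/\p T_0^m$. The above Hodge series are rational functions of the \emph{jet variables} $V_1,V_2,\dots$ \cite{DLYZ}. With $B_{2g}$ the Bernoulli numbers, put
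\[
a_g=\frac{|B_{2g}|}{2^{2g-1}(2g)!},\qquad b_g=(2^{2g-1}-1)\,a_g,\qquad g\ge1.
\]
The $\lambda_g$ theorem of Faber and Pandharipande \cite{FP} amounts to $\HH_g(\lambda_g;\bT)=b_gV_{2g-2}$, see \cite{DY}. Yang \cite[Theorem~1]{Ya} used the loop equation of $\mathbb P^1$ to find a formula for $\HH_g(\lambda_{g-1};\bT)$ in all genera, which is quadratic in the numbers $b_g$. This settles the case of curves. The case of surfaces is left open in \cite{Ya}. It depends on the $\lambda_g\lambda_{g-2}$ integrals, for which \cite{GP} gives a recursion but no solution.

We extend Yang's theorem to $\lambda_{g-k}$ in the whole range $0\le k\le g$, and we settle the case of surfaces. Linear Hodge integrals can also be computed genus by genus \cite{DLYZ}, by recursions \cite{Li,Zhu}, or, for a given number of marked points, from the operator formula of Okounkov and Pandharipande \cite{OP}. In our formula the number of auxiliary series depends on $k$ alone, and not on the genus or on the number of marked points.

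We need some notation. Let
\[
v(x)=\sum_{m\ge1}V_m\frac{x^m}{m!},
\]
and let $f$ be the compositional inverse of $v$. Define a power series in $\zeta$ and $t$ by termwise integration:
\begin{equation}\label{defP}
P(\zeta)=\zeta\int_0^1f'\bigl(r\zeta+t\log(1-r)\bigr)\,dr .
\end{equation}
Let $Z(x)=v(x)+tZ_1(x)+t^2Z_2(x)+\cdots$ be the compositional inverse of $P$, and let $Y=Z-t\log Z$. We say that an operator on Laurent series has \emph{kernel} $N(x,y)$ if it sends $u$ to $\Res_yN(x,y)u(y)$. Here $\Res_y$ is the coefficient of $y^{-1}$, and $1/(y-x)$ is read as $\sum_{i\ge0}x^iy^{-i-1}$. Let $\mathsf S$ be the operator with kernel
\[
S(x,y)=\frac{\sqrt{Z'(x)Z'(y)}}{Z(y)-Z(x)}=\frac1{y-x}+\text{a power series}.
\]
Let $\mathsf D$ be the operator
\begin{equation}\label{defD}
(\mathsf Du)(x)=\Bigl\langle\exp\Bigl(\frac1\hbar\sum_{j\ge3}Y^{(j-1)}(x)\frac{\nu^j}{j!}\Bigr)u(x+\nu)\Bigr\rangle,
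\end{equation}
where the bracket replaces $\nu^{2m}$ by $(2m-1)!!\,(-\hbar/Y'(x))^m$ and odd powers of $\nu$ by zero. Thus $\mathsf D=1+O(\hbar)$, and each of its coefficients in $\hbar$ and $t$ is a differential operator. Put
\begin{equation}\label{defK}
K(x,y)=\frac1{y-x}+A(x,y),\qquad A(x,y)=\sum_{j,m\ge0}y^j\,\bigl(\mathsf S(1-\mathsf D)\bigr)^m\,\mathsf S\mathsf D\,x^{-j-1},
\end{equation}
and
\begin{align}
\omega_1(x)&=\frac1\hbar\Bigl(Z(x)-t\log\frac{Z(x)}x\Bigr)-A(x,x),\label{om1}\\
\omega_n(x_1,\dots,x_n)&=-\sum_{n\text{-cycles }\pi}\ \prod_{i=1}^nK(x_i,x_{\pi(i)})-\frac{\delta_{n,2}}{(x_1-x_2)^2},\qquad n\ge2.\label{omn}
\end{align}
Each $\omega_n$ is symmetric and has at most simple poles on the diagonals, so it is a power series in the $x_i$. Square brackets will denote the extraction of a coefficient.

\begin{theorem}\label{t1}
For $g\ge2$ and $0\le k\le g$,
\begin{equation}\label{main}
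\HH_g(\lambda_{g-k};\bT)=\sum_{\substack{h\ge0,\ n\ge1\\ 2h+n\le k+1}}\frac{(-1)^{k+h}}{n!}
\sum_{\substack{g_1,\dots,g_n\ge1\\ g_1+\dots+g_n=g-h}}\Bigl(\prod_{i=1}^nb_{g_i}\p_{x_i}^{2g_i-2}\Bigr)
\bigl[\hbar^{2h-2+n}t^{k+1-2h-n}\bigr]\omega_n\Big|_{x_i=0}.
\end{equation}
\end{theorem}

Only the terms $m\le k-1$ of \eqref{defK} enter into \eqref{main}. The case $k=0$ is the $\lambda_g$ theorem, and the case $k=g$ gives the free energy of a point. The cases $k=1,2$ are written out in Section~\ref{s5}.

For surfaces, let $U(x)$ be the compositional inverse of the odd series
\begin{equation}\label{defQ}
Q(z)=\int_0^zf'\Bigl(\frac{z^2-r^2}2\Bigr)dr .
\end{equation}
For an invertible series $u$, write
\[
L_u(x,y)=\log\frac{u(x)-u(y)}{x-y}.
\]
For $i+j=2g-2$, put $\alpha_{ij}=\binom{2g}{i+1}a_g$ if $i$ is even, and $\alpha_{ij}=\frac12a_{(i+1)/2}\,a_{(j+1)/2}$ if $i$ is odd.

\begin{theorem}\label{t2}
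For $g\ge2$, the degree zero free energy of a smooth projective surface is given by \eqref{surface} with
\begin{align}
\HH_g(\lambda_g\lambda_{g-1};\bT)&=\frac{a_g}2\,\p_x^{2g-2}U(x)^2\Big|_{x=0},\label{s-one}\\
\HH_g(\lambda_g\lambda_{g-2};\bT)&=\sum_{i+j=2g-2}\alpha_{ij}\,\p_x^i\p_y^jL_U(x,y)\Big|_{x=y=0}.\label{s-two}
\end{align}
\end{theorem}

Formula \eqref{s-one} restates the known evaluation of the $\lambda_g\lambda_{g-1}$ integrals; the new part is \eqref{s-two}. Together with the earlier results, the two theorems give $\mathcal F^X_{g,\deg=0}$ in closed form for all $X$ and $g$. We do not treat the classes $\lambda_g\lambda_{g-k}$ with $k\ge3$, which are not needed for this purpose.

The idea of the proof of Theorem~\ref{t1} is as follows. Kazarian \cite{Ka} showed that the linear Hodge partition function is a KP tau-function. We write it as a determinant with two sets of times, the second set being fixed at the coefficients of Stirling's series, and we expand in the second set. The zeroth term of this expansion is hard to compute, but it does not affect the range $k\le g$. Related Gaussian integrals occur in the matrix models of Morozov--Shakirov \cite{MS} and Alexandrov \cite{A2}. The exchange of the two sets of times is in the spirit of the $x$--$y$ duality of \cite{AB1,AB2}, although we use no result from that theory. Theorem~\ref{t2} is proved, following the strategy of \cite{GP,Ya}, from the Virasoro constraints.

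Section~\ref{s2} collects the tools. Sections~\ref{s3} and~\ref{s4} contain the proofs of the two theorems. In Section~\ref{s5} we derive some explicit consequences, including finite sums for the individual $\lambda_{g-1}$ and $\lambda_g\lambda_{g-2}$ integrals.

\section{Tau-functions and constraints for Hodge integrals}\label{s2}

The string operator $\p_{T_0}-\sum_iT_{i+1}\p_{T_i}$ annihilates $\HH_g(\varphi;\bT)$ for $g\ge2$, and also $V_m$ for $m\ge1$. It is therefore enough to prove both theorems at $T_0=0$. There $v(x)=V(x,T_1,T_2,\dots)$, so
\begin{equation}\label{slice}
f(z)=z-\sum_{j\ge1}T_j\frac{z^j}{j!}.
\end{equation}

We first recall the determinant formalism of Segal and Wilson \cite{SW}, in a formal setting. Let $\RR$ be a ring of power series over $\QQ$ in finitely many variables, with maximal ideal $\mm$; variables will be adjoined as needed. Let
\[
\LL=\varprojlim\,(\RR/\mm^N)[x,x^{-1}]=\LL_+\oplus\LL_-
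\]
be split into nonnegative and negative powers of $x$, with projection $\Pi$ onto $\LL_+$. Let $\mathbb G$ be the group of operators on $\LL$ that equal the identity modulo $\mm$ and whose matrices have finitely many nonzero diagonals modulo each $\mm^N$. For $G\in\mathbb G$ the operator $G_+=\Pi G|_{\LL_+}$ is invertible. Since $(GH)_+-G_+H_+$ has finitely many nonzero entries modulo each $\mm^N$, we can define
\[
c(G,H)=\det\bigl(G_+^{-1}(GH)_+H_+^{-1}\bigr).
\]
Directly from the definition,
\begin{equation}\label{cocycle}
c(G_1,G_2)\,c(G_1G_2,G_3)=c(G_1,G_2G_3)\,c(G_2,G_3),\qquad c(G,H)=1\ \text{ if }G\LL_-\subset\LL_- .
\end{equation}
As a series in the coefficients of $s=\sum_{m\ge1}s_mx^m$, the function $\tau(s)=c(e^s,H)$ is the KP tau-function of the plane $H\LL_+$. Put $s_{\zeta,\eta}=\log\frac{1-x/\eta}{1-x/\zeta}$. We use two standard facts \cite{SW,HB}. First, $\tau(s_{\zeta,\eta})/(\eta-\zeta)$ is the kernel of the projection onto $H\LL_+$ along $\LL_-$. Second, every KP tau-function with $\tau(0)=1$ satisfies Fay's identities
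\begin{equation}\label{fay}
\tau\Bigl(\sum_{i=1}^ns_{\zeta_i,\eta_i}\Bigr)\det\Bigl(\frac1{\eta_j-\zeta_i}\Bigr)=\det\Bigl(\frac{\tau(s_{\zeta_i,\eta_j})}{\eta_j-\zeta_i}\Bigr),\qquad n\ge1.
\end{equation}
Power sums are algebraically independent, so a series satisfying \eqref{fay} is determined by $\tau(s_{\zeta,\eta})$.

We also need the expansion of $c$ in its second argument. The operator $\mathsf K_G=G_+^{-1}\Pi G$ is a projection onto $\LL_+$. Its kernel has the form $K_G=1/(y-x)+A_G(x,y)$ with $A_G$ a power series. Put $\omega_1^G=-A_G(x,x)$, and define $\omega_n^G$ for $n\ge2$ by \eqref{omn} with $K_G$ in place of $K$. The next lemma is the usual formula for the connected $n$-point functions of KP (cf.~\cite{Z2}).

\begin{lemma}\label{l1}
For $\ell\in\mm\LL_-$,
\begin{equation}\label{cyc}
\log c(G,e^\ell)=\sum_{n\ge1}\frac{(-1)^n}{n!}\Res_{x_1}\cdots\Res_{x_n}\,\omega_n^G\,\ell(x_1)\cdots\ell(x_n).
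\end{equation}
If $s\in\mm\LL_-$ and $\sigma\in\mm\LL_+$, then $\omega_n^{e^sGe^\sigma}=\omega_n^G-\delta_{n,1}\sigma'$.
\end{lemma}

\begin{proof}
Let a subscript $r$ refer to $Ge^{r\ell}$. By \eqref{cocycle} we have $c(G,e^{(r+r')\ell})=c(G,e^{r\ell})\,c(Ge^{r\ell},e^{r'\ell})$. Hence
\[
\p_r\log c(G,e^{r\ell})=\operatorname{tr}_{\LL_+}(\mathsf K_r-\Pi)\ell=\Res A_r(x,x)\ell(x).
\]
Moreover $\p_r\mathsf K_r=\mathsf K_r\ell(1-\mathsf K_r)$. In terms of kernels, $\p_rK_r(x,y)=-\Res_zK_r(x,z)\ell(z)K_r(z,y)$, with both diagonal poles expanded for large $z$. So each further derivative inserts a new vertex into an edge of a cycle and changes the sign. This gives \eqref{cyc}, since the term $(x_1-x_2)^{-2}$ contributes no residue. The last assertion follows from $K_{e^sGe^\sigma}=e^{\sigma(y)-\sigma(x)}K_G$.
\end{proof}

We now turn to the geometric input. Put
\begin{equation}\label{defF}
F(\bT;\e,t)=\sum_{g\ge0}\sum_{k=0}^g(-1)^{g-k}\e^{2g-2}t^{k-1}\HH_g(\lambda_{g-k};\bT).
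\end{equation}
By the dimension constraint, $F$ is homogeneous of degree zero for $\deg\e=\deg t=1$ and $\deg T_j=1-j$. The generating series of simple Hurwitz numbers is
\[
\tau^{\rm H}(p)=\sum_\mu\frac{\dim\mu}{|\mu|!\,\e^{|\mu|}}\,e^{\e\sum_{(i,j)\in\mu}(j-i)}\,{\rm s}_\mu(p),
\]
where ${\rm s}_\mu(p)$ is the Schur function written in the power sums $p_m$. It is a KP tau-function in the times $s_m=p_m/m$. We use the ELSV formula in the following form, in which the first two sums are the unstable terms.

\begin{thmA}[\cite{ELSV}; see {\cite[Sections 2, 3]{Ka}}]
Let $q_i=w_ie^{-w_i}$ and $p_m=\sum_ic_iq_i^m$, with constants $c_i$. Then
\[
\log\tau^{\rm H}(p)=\frac1\e\sum_ic_i\Bigl(w_i-\frac{w_i^2}2\Bigr)+\frac12\sum_{i,j}c_ic_j\log\frac{w_i^{-1}-w_j^{-1}}{q_i^{-1}-q_j^{-1}}+F(\bT;\e,1),
\]
where $T_j=\e\sum_ic_i(q_i\p_{q_i})^j\frac{w_i}{1-w_i}$. For $i=j$ the quotient means its limit $e^{-w_i}/(1-w_i)$.
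\end{thmA}

For $X=\mathbb P^2$ with hyperplane class $\mathsf h$, write $\bt^m=T_m+S_m\mathsf h+R_m\mathsf h^2$, and put $\tilde T_m=T_m-\delta_{m,1}$. We use the convention $(-1)!!=1$.

\begin{thmB}[\cite{Fa,GP,Gi}]
{\rm(i)} For $k\ge1$, the series $\exp\sum_g\e^{2g-2}\mathcal F^{\mathbb P^2}_{g,\deg=0}$ is annihilated by a second order operator
\begin{multline}\label{vir}
\sum_{m\ge1}\tilde T_m\frac{(2m+2k-1)!!}{(2m-3)!!}\Bigl(\p_{T_{m+k}}+\sum_{j=0}^k\frac6{2m+2j-1}\,\p_{S_{m+k-1}}\Bigr)\\
+\frac{\e^2}2\sum_{i+j=k-1}(2i+1)!!\,(2j+1)!!\,\p_{S_i}\p_{S_j}+\cdots,
\end{multline}
where each omitted term contains a factor $T_0$, $S_m$ or $R_m$, or a derivative $\p_{R_m}$.

{\rm(ii)} If $g,n\ge1$, $i_1+\dots+i_n=g-2+n$, and at most one $i_r$ is zero, then
\begin{equation}\label{socle}
\int_{\Mb_{g,n}}\psi_1^{i_1}\cdots\psi_n^{i_n}\lambda_g\lambda_{g-1}=a_g\,\frac{(2g+n-3)!}{\prod_r(2i_r-1)!!}.
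\end{equation}
\end{thmB}

The operator \eqref{vir} is $2^{k+1}$ times the Virasoro operator $L_k$ written out in \cite{GP}, and the Virasoro constraints for $\mathbb P^2$ are proved in \cite{Gi}. Formula \eqref{socle} is usually stated for positive indices. The case of one zero index follows by induction from the string equation, starting from $\int_{\Mb_{1,1}}\lambda_1=1/24$ when $g=1$.

\section{Proof of Theorem~\ref{t1}}\label{s3}

Let $t$ and $\hbar$ be among the variables of $\RR$. Put $\Lambda(\zeta)=\zeta-t\log\zeta$ and $\p_\Lambda=(1-t/\zeta)^{-1}\p_\zeta$. For the moment let $P$ be an arbitrary element of $x+\mm\LL$, with inverse $Z$. Put $Y=\Lambda\circ Z$ and define $\mathsf D$ by \eqref{defD}; this involves only $Y'\in1+\mm\LL$ and its derivatives. The operator
\[
(G_Pu)(\zeta)=\sqrt{P'(\zeta)}\,(\mathsf Du)(P(\zeta))
\]
belongs to $\mathbb G$. It is the formal Gaussian integral
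\begin{equation}\label{gauss}
(G_Pu)(\zeta)=\sqrt{\Lambda'(\zeta)}\int e^{\Phi_P(x,\zeta)/\hbar}u(x)\frac{dx}{\sqrt{-2\pi\hbar}},\qquad
\Phi_P(x,\zeta)=\int_{P(\zeta)}^x\bigl(Y(z)-\Lambda(\zeta)\bigr)dz,
\end{equation}
expanded at the critical point $x=P(\zeta)$. As usual, such integrals may be differentiated under the integral sign and are invariant under formal changes of the integration variable. Note that
\begin{equation}\label{dPhi}
\p_\zeta\Phi_P=(P(\zeta)-x)\Lambda'(\zeta),\qquad \p_x\Phi_P=Y(x)-\Lambda(\zeta).
\end{equation}
Write $G_0$ for $G_P$ with $P(\zeta)=\zeta$. Its coefficients contain only nonpositive powers of $x$, so $G_0\LL_-\subset\LL_-$. Differentiating \eqref{gauss} in $\zeta$ gives
\begin{equation}\label{KS}
G_0\,x=\mathsf J\,G_0,\qquad \mathsf J=x-\hbar\nabla,\qquad \nabla=(\Lambda')^{-1/2}\,\p\,(\Lambda')^{-1/2}.
\end{equation}

Given $s\in\mm\LL$, put $\tilde P=P+\hbar\,\p_\Lambda s$, and let $\tilde Y$ correspond to $\tilde P$. By \eqref{dPhi}, the difference $\Phi_P+\hbar s(\zeta)-\Phi_{\tilde P}$ does not depend on $\zeta$. Call it $\hbar\sigma(x)$. Setting $\zeta=Z(x)$, and also differentiating in $x$, we find
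\begin{equation}\label{sigma}
\hbar\sigma(x)=\hbar s(Z(x))-\Phi_{\tilde P}(x,Z(x)),\qquad \hbar\sigma'=Y-\tilde Y.
\end{equation}
The term $\Phi_{\tilde P}(x,Z(x))$ is at least quadratic in $\hbar s$, so $\sigma\in\mm\LL$. We conclude that
\begin{equation}\label{move}
e^sG_P=G_{\tilde P}\,e^\sigma .
\end{equation}
Indeed, both sides are the same formal integral, expanded at points that differ by an element of $\hbar\mm\LL$.

Now let $P$ be given by \eqref{defP} and \eqref{slice}, with finitely many nonzero $T_j\in\mm$. The operator $\mathsf Cu=\sqrt{P'}\,u\circ P$ preserves $\LL_+$, and a change of variable in the residue gives $\mathsf C^{-1}\Pi\mathsf C=\mathsf S$. Hence
\[
\mathsf K_{G_P}=(\mathsf{SD}|_{\LL_+})^{-1}\mathsf{SD}=\sum_{m\ge0}\bigl(\mathsf S(1-\mathsf D)\bigr)^m\mathsf{SD}.
\]
Thus $K_{G_P}$ is the kernel $K$ of \eqref{defK}.

\begin{lemma}\label{l2}
For $n\ge2$, the series $\omega_n$ is divisible by $\hbar^{n-2}$.
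\end{lemma}

\begin{proof}
Each coefficient of $\omega_n$ involves finitely many jet variables. So we may take $P$ as above, with $T_1,\dots,T_M$ independent variables and $M$ large. Let $\ell\in\LL_-$ be a Laurent polynomial whose coefficients are further variables. We look for $s\in\mm\LL_-$ such that $\sigma+\ell\in\LL_+$. By \eqref{sigma} this condition reads
\[
(1-\Pi)\bigl((\hbar s)\circ Z\bigr)+O\bigl((\hbar s)^2\bigr)=-\hbar\ell,
\]
and $\hbar$ occurs in it only through $\hbar s$ and $\hbar\ell$. The linear part is the identity modulo $\mm$. Successive approximation therefore gives a solution for which $\hbar s$, and hence $\tilde P-P$, is a power series without constant term in the coefficients of $\hbar\ell$.

By \eqref{move} we have $G_Pe^\ell=e^{-s}G_{\tilde P}e^{\sigma+\ell}$, so Lemma~\ref{l1} gives $\omega_2^{G_Pe^\ell}=\omega_2^{G_{\tilde P}}$. On the right, the part of degree $n-2$ in $\ell$ is divisible by $\hbar^{n-2}$. On the left, by \eqref{cocycle} and \eqref{cyc}, this part equals
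\[
\frac{(-1)^n}{(n-2)!}\Res_{x_3}\cdots\Res_{x_n}\,\omega_n\,\ell(x_3)\cdots\ell(x_n).
\]
Since $\ell$ is arbitrary and $\omega_n$ is symmetric, the lemma follows.
\end{proof}

From now on $\ell$ denotes the series
\begin{equation}\label{ell}
\ell(x)=-\sum_{g\ge1}(-1)^gb_g\,(2g-2)!\,\Bigl(\frac\e x\Bigr)^{2g-1}.
\end{equation}
It is the correction term in Stirling's formula $\sqrt{2\pi}/\Gamma(\frac12+\frac x\e)\sim(x/\e)^{-x/\e}e^{x/\e+\ell(x)}$. Put
\[
\xi_j=(-\p_\Lambda)^j\frac1{x-t}\in\LL_-,\qquad T_j(s)=-\hbar\Res\xi_j\,s',\qquad j\ge0.
\]
The next proposition is a form of Kazarian's theorem \cite{Ka}, expanded at $w=\infty$ instead of $w=0$, together with a description of the corresponding plane. The proof uses a Kac--Schwarz operator (cf.~\cite{A1}) and the quantum curve for Hurwitz numbers (cf.~\cite{Z1}).

\begin{proposition}\label{p1}
For $\hbar=\e t$ and $s=\sum_{m\ge1}s_mx^m$, we have $\exp F(\bT(s);\e,t)=c(e^s,G_0e^\ell)$.
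\end{proposition}

\begin{proof}
Denote the left-hand side by $\tau(s)$. It belongs to $\QQ[t,\e][[s_1,s_2,\dots]]$, and $\tau(0)=1$ for dimension reasons. We have $T_j(s_{\zeta,\eta})=\hbar(\xi_j(\eta)-\xi_j(\zeta))$. Put
\[
N(\zeta,\eta)=\frac{\tau(s_{\zeta,\eta})}{\eta-\zeta},\qquad H=G_0e^\ell,\qquad \chi=H1 .
\]
The series $N$, $\chi$ and $\tau(\sum_is_{\zeta_i,\eta_i})$ are homogeneous when $\e$, $t$ and all arguments have degree one, and their coefficients in $\e$ are rational functions. Homogeneous identities between them can thus be proved at $t=1$, as identities of rational functions.

Set $t=1$. Then $q=we^{-w}=e^{-\Lambda(w)}$, $\Delta:=q\p_q=-\p_\Lambda$, and $w/(1-w)=-1-\xi_0(w)$. Put $E_\e(w)=e^{(w-w^2/2)/\e}\sqrt{w/(1-w)}$. Theorem~A gives
\begin{equation}\label{KH}
\frac{\sqrt{q_1q_2}}{q_1-q_2}\,\tau^{\rm H}(p_m=q_1^m-q_2^m)=-E_\e(w_1)E_{-\e}(w_2)\,N(w_1,w_2).
\end{equation}
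More generally, apply Theorem~A to the identities \eqref{fay} for $\tau^{\rm H}$, with arguments $q_i^{-1}$. By Cauchy's determinant formula, the unstable terms replace the Cauchy determinant in the $q_i$ by the one in the $w_i$, up to row and column factors common to both sides. Hence $\tau$ satisfies \eqref{fay}. It remains to show that $N$ is the kernel of the projection onto $H\LL_+$ along $\LL_-$.

Consider
\[
\Psi_\e(q)=\sum_{m\ge0}\frac{q^{m+1/2}}{m!\,\e^m}e^{\e m(m+1)/2}=q^{1/2}\,\tau^{\rm H}\bigl(p_m=(e^\e q)^m\bigr).
\]
By Theorem~A we have $\Psi_\e=E_\e\chi_\e$ with $\chi_\e\in1+\e\,\QQ(w)[[\e]]$. Comparison of coefficients shows that $\Psi_\e$ solves
\begin{equation}\label{qc}
\e\bigl(\Delta-\tfrac12\bigr)\Psi=q\,e^{\e(\Delta+1/2)}\Psi .
\end{equation}
By \eqref{gauss} and Stirling's formula, $E_\e\chi$ is, up to a factor independent of $w$, the expansion at $x=w$ of the formal integral
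\[
\int\frac{(q/\e)^{x/\e}\,e^{x^2/(2\e)}}{\Gamma(\frac12+\frac x\e)}\,dx .
\]
The shift $x\mapsto x+\e$ and the functional equation of $\Gamma$ show that this integral also solves \eqref{qc}. The ratio $\rho=\chi_\e/\chi$ of the two solutions then satisfies $\e\Delta\rho=(w+O(\e))(e^{\e\Delta}-1)\rho$. The lowest nonzero coefficient of $\Delta\rho$ in $\e$ would be annihilated by $1-w$, so $\Delta\rho=0$. Thus $\chi_\e/\chi$ depends only on $\e$.

Apart from the empty partition, only hooks contribute to the left-hand side of \eqref{KH}. For $\mu=(m+1,1^n)$ the Schur function equals $(q_1-q_2)q_1^m(-q_2)^n$, and $|\mu|!/\dim\mu=m!\,n!\,(m+n+1)$. So $\e(\Delta_1+\Delta_2)$ sends this left-hand side to $\Psi_\e(q_1)\Psi_{-\e}(q_2)$. On the right-hand side we use $\e\Delta\circ E_{\pm\e}=E_{\pm\e}\circ(\pm w-\e\nabla)$. Restoring $t$, we get
\begin{equation}\label{rankone}
(\eta+\hbar\nabla_\eta-\zeta+\hbar\nabla_\zeta)\,N(\zeta,\eta)=\chi(\zeta)\chi^*(\eta)
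\end{equation}
for some series $\chi^*$.

Expand \eqref{rankone} at $\zeta=\eta=\infty$ and take $\RR=\QQ[[t,\e]]$. The left-hand side is homogeneous of degree zero and equals $1$ modulo $\mm$, so $\chi^*\in1+\mm\LL_-$. The difference $N-1/(\eta-\zeta)$ contains only negative powers of $\zeta$ and of $\eta$, and its coefficients tend to zero in $\RR$ by homogeneity. Thus $N$ is the kernel of a projection $\mathsf N$ along $\LL_-$ onto a closed submodule $W\subset\LL$. Since $\nabla$ is skew for the residue pairing, \eqref{rankone} says that
\[
\mathsf{NJ}u-\mathsf{JN}u=\chi\,\Res(\chi^*u).
\]
Taking $u=x^{-1}$ gives $\chi\in W$. Taking $u\in W$ then gives $\mathsf JW\subset W$. By \eqref{KS} we get $Hx^m=\mathsf J^m\chi\in W$ for all $m\ge0$, so $H\LL_+\subset W$. Both submodules are complementary to $\LL_-$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Fix a large $M$ and take $\RR=\QQ[[t,\hbar,\e,\theta_1,\dots,\theta_M]]$. Put $T_j=\hbar\theta_j$ for $1\le j\le M$, and $T_j=0$ for all other $j$. Let $P$ be given by \eqref{defP} and \eqref{slice}. Then
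\[
\zeta-P(\zeta)=\sum_{j\ge1}T_j\,[z^j]e_z(\zeta),\qquad
e_z(\zeta)=1+z\zeta\int_0^1e^{rz\zeta}(1-r)^{tz}dr=\sum_{m\ge0}\frac{(z\zeta)^m}{(1+tz)\cdots(m+tz)}.
\]
(The same denominators occur in the operators of \cite{OP}.) The polynomial $P-\zeta$ is divisible by $\hbar\zeta$. So there is a polynomial $s\in\mm\LL_+$ with $s(0)=0$ and $P=\zeta+\hbar\,\p_\Lambda s$.

We claim that $T_j(s)=T_j$ for all $j\ge0$. The series for $e_z$ shows that $\p_\Lambda e_z=ze_z+tz/(\zeta-t)$. Since $\p_\Lambda$ preserves $\LL_-$, the constant term of $\p_\Lambda^je_z$ is $z^j$. Integration by parts now gives
\[
T_j(s)=\Res\xi_j\,(\zeta-P)\Lambda'=\Res\zeta^{-1}\p_\Lambda^j(\zeta-P)=T_j .
\]

By \eqref{move} we have $e^sG_0=G_Pe^\sigma$, where $\hbar\sigma'=x-Z+t\log(Z/x)$. In particular $\sigma\in\mm\LL_+$. Also $c(G_0,e^\ell)=1$, because $G_0$ preserves $\LL_-$. Proposition~\ref{p1} and \eqref{cocycle} therefore give
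\begin{equation}\label{split}
F(\bT;\e,t)=\Bigl(\log c(e^s,G_0)+\log c(G_Pe^\sigma,e^\ell)\Bigr)\Big|_{\hbar=\e t}.
\end{equation}
We substitute $\theta_j=T_j/(\e t)$ and compare the coefficients of $\e^{2g-2}t^{k-1}$, separately for each monomial in the $T_j$.

The series $\log c(e^s,G_0)$ lies in $\QQ[[t,\hbar,\theta_1,\dots,\theta_M]]$. After the substitution, the exponent of $t$ in each of its monomials is at least the exponent of $\e$. Since $k-1\le g-1<2g-2$, this series does not contribute.

By Lemma~\ref{l1} we have $\omega_n^{G_Pe^\sigma}=\omega_n-\delta_{n,1}x/\hbar$. Hence, by \eqref{cyc} and \eqref{ell},
\[
\log c(G_Pe^\sigma,e^\ell)=\sum_{n\ge1}\frac1{n!}\sum_{g_1,\dots,g_n\ge1}\Bigl(\prod_{i=1}^n(-1)^{g_i}b_{g_i}\e^{2g_i-1}\p_{x_i}^{2g_i-2}\Bigr)\omega_n\Big|_{x_i=0},
\]
where $x/\hbar$ has dropped out because it is odd. Put $h=g-\sum_ig_i$. The monomial $\hbar^mt^l$ of $\omega_n$ contributes to $\e^{2g-2}t^{k-1}$ exactly when $m=2h-2+n$ and $l=k+1-2h-n$. We have $h\ge0$, by Lemma~\ref{l2} for $n\ge2$ and by \eqref{om1} for $n=1$. Comparing with \eqref{defF}, we obtain \eqref{main}.
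\end{proof}

\begin{remark}
The proof only requires $k\le2g-2$. So the right-hand side of \eqref{main} vanishes for $g<k\le2g-2$, which gives identities among Bernoulli numbers.
\end{remark}

\section{Proof of Theorem~\ref{t2}}\label{s4}

\begin{proof}[Proof of Theorem~\ref{t2}]
Write $\mathcal A_g=\HH_g(\lambda_g\lambda_{g-1};\bT)$ and $\mathcal C_g=\HH_g(\lambda_g\lambda_{g-2};\bT)$. We work at $T_0=0$, and derivatives in $x$ and $y$ are evaluated at zero. By \eqref{defQ} and \eqref{slice},
\[
Q(z)=-\sum_{m\ge1}\tilde T_m\frac{z^{2m-1}}{(2m-1)!!}.
\]
Lagrange inversion gives
\[
\p_x^{2g-1}\frac{U^{2m+1}}{2m+1}=\sum_{n\ge0}\frac1{n!}\,\p_x^{2g-2+n}\Bigl(x^{2m}\bigl(x-Q(x)\bigr)^n\Bigr).
\]
Comparing this with \eqref{socle}, we get
\begin{equation}\label{dA}
\frac{\p\mathcal A_g}{\p T_m}=\frac{a_g}{(2m+1)!!}\,\p_x^{2g-1}U^{2m+1},\qquad g\ge1,\ m\ge0.
\end{equation}
For $g\ge2$ the dilaton equation and $Q(U(x))=x$ now give
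\[
(2g-2)\mathcal A_g=-\sum_{m\ge1}\tilde T_m\frac{\p\mathcal A_g}{\p T_m}=a_g\,\p_x^{2g-2}(xUU'),
\]
which is \eqref{s-one}.

Next we restrict the constraints \eqref{vir} to the locus where $T_0$ and all $S_m$, $R_m$ vanish. In genus zero,
\[
\mathcal F^{\mathbb P^2}_{0,\deg=0}=\Bigl(\sum_mR_m\p_{T_m}+\frac12\sum_{i,j}S_iS_j\p_{T_i}\p_{T_j}\Bigr)\HH_0(1;\bT).
\]
Since $\HH_0(1;\bT)$ is divisible by $T_0^3$, the first and second derivatives of this series vanish on the locus. For $g\ge2$, formula \eqref{surface} gives $\mathcal F^{\mathbb P^2}_{g,\deg=0}=9\,\mathcal C_g-3\sum_mS_m\p_{T_m}\mathcal A_g$. In genus one the Euler class is $c_2-c_1\lambda_1$, so the same expression holds with $3\HH_1(1;\bT)$ in place of $9\,\mathcal C_1$. These series do not depend on the $R_m$ and are affine in the $S_m$. Therefore the omitted terms of \eqref{vir} do not contribute. Put
\[
\delta_k=\sum_{m\ge1}\tilde T_m\frac{(2m+2k-1)!!}{(2m-3)!!}\,\p_{T_{m+k}}.
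\]
Taking the coefficient of $\e^{2g-2}$, dividing by $9$ and using \eqref{dA}, we obtain for $g\ge2$
\begin{align}
\delta_k\mathcal C_g={}&2a_g\,\p_x^{2g-1}\sum_{m\ge1}\sum_{j=0}^k\frac{\tilde T_m\,U(x)^{2m+2k-1}}{(2m-3)!!\,(2m+2j-1)}\nonumber\\
&-\frac12\sum_{\substack{g_1+g_2=g\\ g_1,g_2\ge1}}a_{g_1}a_{g_2}\,\p_x^{2g_1-1}\p_y^{2g_2-1}\sum_{i+j=k-1}U(x)^{2i+1}U(y)^{2j+1}.\label{loop}
\end{align}

We now integrate these equations. We have $\delta_kQ(z)=z^{2k+1}Q'(z)$. Hence $\delta_kU=-U^{2k+1}$ and
\[
\delta_kL_U(x,y)=-\sum_{i+j=2k}U(x)^iU(y)^j .
\]
The double sum in the first line of \eqref{loop} equals
\[
-\sum_{j=0}^kU(x)^{2k-2j}\int_0^{U(x)}z^{2j}Q'(z)\,dz=-\sum_{j=0}^kU(x)^{2k-2j}\int_0^xU(y)^{2j}dy=\frac12\int_{-x}^x\delta_kL_U\,dy,
\]
because $U$ is odd. The inner sum in the second line is the part of $-\delta_kL_U$ that is odd in both variables. Thus every $\delta_k$, $k\ge1$, annihilates the difference between $\mathcal C_g$ and
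\begin{equation}\label{cand}
a_g\,\p_x^{2g-1}\int_{-x}^xL_U\,dy+\frac12\sum_{\substack{g_1+g_2=g\\ g_1,g_2\ge1}}a_{g_1}a_{g_2}\,\p_x^{2g_1-1}\p_y^{2g_2-1}L_U .
\end{equation}
At $\bT=0$ the vector field $\delta_k$ equals $-(2k+1)!!\,\p_{T_{k+1}}$. Looking at the terms of lowest degree that involve $T_2,T_3,\dots$, we see that the difference depends only on $T_1$. For $T_2=T_3=\dots=0$, the series $\mathcal C_g$ vanishes for dimension reasons, and \eqref{cand} vanishes because $L_U$ is constant. So $\mathcal C_g$ equals \eqref{cand}.

Finally, let $i+j=2g-2$. The first term of \eqref{cand} sends $x^iy^j/(i!\,j!)$ to $2\binom{2g-1}{i}a_g$ if $j$ is even, and to zero otherwise. As $L_U$ is symmetric, we may replace $2\binom{2g-1}i$ by $\binom{2g-1}i+\binom{2g-1}j=\binom{2g}{i+1}$. This proves \eqref{s-two}.
\end{proof}

\section{Applications}\label{s5}

In this section $g\ge2$ and all $g_i\ge1$. We begin with $k=1$, where Theorem~\ref{t1} puts Yang's formula into the same shape as \eqref{s-two} and determines the signs of its coefficients. With $b(p)=\frac{p/2}{\sin(p/2)}=1+\sum_{g\geq1}b_gp^{2g}$, define
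\[
\sum_{i,j\ge0}\beta_{ij}\,p^iq^j=\frac{b(p+q)-b(p)b(q)}{2pq}.
\]

\begin{corollary}\label{c1}
We have
\begin{equation}\label{k1}
\HH_g(\lambda_{g-1};\bT)=\sum_{i+j=2g-2}\beta_{ij}\,\p_x^i\p_y^jL_v(x,y)\Big|_{x=y=0}.
\end{equation}
For a partition $\mu=(\mu_1,\dots,\mu_l)$ of $2g-2$, the coefficient of $V_{\mu_1+1}\cdots V_{\mu_l+1}/V_1^l$ in this series is
\[
\frac{(-1)^{l-1}(l-1)!}{|{\rm Aut}\,\mu|\prod_r(\mu_r+1)!}\sum_{i+j=2g-2}\beta_{ij}\,i!\,j!\,[x^i]\prod_{r=1}^l(1+x+\dots+x^{\mu_r}).
\]
It is nonzero and has sign $(-1)^{l-1}$.
\end{corollary}

\begin{proof}
Integration by parts in \eqref{defP} gives $[t]P=-\int_0^\zeta\frac{f'(\zeta)-f'(z)}{\zeta-z}dz$. Hence
\[
Z_1(x)=-\int_0^x\frac{v'(x)-v'(y)}{v(x)-v(y)}\,dy=-\int_0^x(\p_x+\p_y)L_v\,dy,
\]
and $[\hbar^{-1}t]\,\omega_1=Z_1-L_v(x,0)=-\p_x\int_0^xL_v\,dy$. At $\hbar=0$ we have $K=S$, so $[\hbar^0t^0]\,\omega_2=\p_x\p_yL_v$. Formula \eqref{main} becomes
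\[
\HH_g(\lambda_{g-1};\bT)=\Bigl(b_g\,\p_x^{2g-1}\int_0^xL_v\,dy-\frac12\sum_{g_1+g_2=g}b_{g_1}b_{g_2}\p_x^{2g_1-1}\p_y^{2g_2-1}L_v\Bigr)\Big|_{x=y=0}.
\]
Symmetrizing as at the end of Section~\ref{s4} gives \eqref{k1}. The formula for the coefficients follows by expanding
\[
L_v=\log V_1+\log\Bigl(1+\sum_{m\ge1}\frac{V_{m+1}}{(m+1)!\,V_1}(x^m+x^{m-1}y+\dots+y^m)\Bigr).
\]
The number $(2\pi)^{2m}b_m=2\sum_{r\ge1}(-1)^{r-1}r^{-2m}$ lies between $3/2$ and $2$ for all $m\ge1$. So $b_{g_1}b_{g_2}<3b_g<\binom{2g}{2g_1}b_g$ when $g_1+g_2=g$. Hence $\beta_{ij}>0$ for $i+j=2g-2$, which gives the sign.
\end{proof}

The first case beyond \cite{Ya} is $k=2$.

\begin{corollary}\label{c2}
The series $\HH_g(\lambda_{g-2};\bT)$ is the value at $x=x_i=0$ of
\begin{align*}
&b_g\,\p_x^{2g-2}\Bigl(Z_2-\frac{Z_1}v\Bigr)+\frac{b_{g-1}}{24}\,\p_x^{2g-1}\frac1{v'}
+\frac12\sum_{g_1+g_2=g}\Bigl(\prod_{i=1}^2b_{g_i}\p_{x_i}^{2g_i-1}\Bigr)\frac{Z_1(x_1)-Z_1(x_2)}{v(x_1)-v(x_2)}\\
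&\qquad+\frac16\sum_{g_1+g_2+g_3=g}\Bigl(\prod_{i=1}^3b_{g_i}\p_{x_i}^{2g_i-1}\Bigr)\sum_{i=1}^3\frac{v'(x_i)}{\prod_{j\ne i}(v(x_i)-v(x_j))}.
\end{align*}
\end{corollary}

\begin{proof}
The terms $(h,n)=(0,1),(0,2)$ of \eqref{main} are read off from \eqref{om1} and from $\omega_2=\p_x\p_yL_Z+O(\hbar)$. The terms $(1,1)$ and $(0,3)$ require $[\hbar]K$ at $t=0$. There $\mathsf D$ preserves power series, so $K$ is the kernel of $\mathsf D^{-1}\mathsf{SD}$. By \eqref{defD},
\[
\mathsf D_1:=[\hbar]\mathsf D=-\frac12\,\p\,\frac1{v'}\,\p+\frac{v'''}{8v'^2}-\frac{5v''^2}{24v'^3}.
\]
This operator is symmetric. Put $z_i=v(x_i)$, $\rho=1/f'$, $S_{ij}=S(x_i,x_j)$ and $\gamma=\frac{v''^2}{6v'^3}-\frac{v'''}{8v'^2}$. Then $[\hbar]K(x_1,x_2)=(\mathsf D_{1,x_2}-\mathsf D_{1,x_1})S_{12}=S_{12}\kappa_{12}$, where
\[
\kappa_{ij}=\frac{\rho'(z_i)+\rho'(z_j)}{2(z_j-z_i)}-\frac{\rho(z_j)-\rho(z_i)}{(z_j-z_i)^2}+\gamma(x_j)-\gamma(x_i).
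\]
Consequently
\begin{align*}
[\hbar]\,\omega_1&=-\p_x\Bigl(\frac{\rho''(v)}{12}+\gamma\Bigr)=-\frac1{24}\,\p_x^3\frac1{v'},\\
[\hbar]\,\omega_3&=-2S_{12}S_{23}S_{31}(\kappa_{12}+\kappa_{23}+\kappa_{31})=\p_{x_1}\p_{x_2}\p_{x_3}\sum_{i=1}^3\frac{\rho(z_i)}{\prod_{j\ne i}(z_i-z_j)}.
\end{align*}
The last equality follows by comparing the coefficients of $\rho(z_i)$ and $\rho'(z_i)$. Substituting into \eqref{main} completes the proof.
\end{proof}

Next we evaluate the individual integrals. For $d=(d_1,\dots,d_n)\in\mathbb Z_{\ge0}^n$ and $i+j=d_1+\dots+d_n$, put $d_I=\sum_{r\in I}d_r$ and
\[
M_{ij}(d)=(i+n-1)!\,j!+\sum_{\substack{I\sqcup J=\{1,\dots,n\}\\ I,J\ne\emptyset}}\max(d_I-i,0)\,(i+|I|-1)!\,(j+|J|-1)!\,.
\]

\begin{corollary}\label{c3}
Let $k_1,\dots,k_n\ge1$. If the degree of the integrand is $3g-3+n$, then
\begin{align*}
\int_{\Mb_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}\lambda_{g-1}&=\frac1{\prod_rk_r!}\sum_{i+j=2g-2}\beta_{ij}\,M_{ij}(k_1-1,\dots,k_n-1),\\
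\int_{\Mb_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}\lambda_g\lambda_{g-2}&=\frac1{\prod_r(2k_r-1)!!}\sum_{i+j=2g-2}\alpha_{ij}\,M_{ij}(2k_1-2,\dots,2k_n-2).
\end{align*}
\end{corollary}

\begin{proof}
Let $u=x+\sum_r\theta_ru^{d_r+1}$. By \eqref{k1} and \eqref{s-two} at $T_0=0$, it suffices to show that
\[
[\theta_1\cdots\theta_n\,x^iy^j]\,L_u=\frac{M_{ij}(d)}{i!\,j!}.
\]
Expand
\[
L_u=\log\frac{u(x)}x-\sum_{m\ge1}\frac1m\Bigl(\frac{u(y)^m}{u(x)^m}-\frac{y^m}{x^m}\Bigr).
\]
For $I\ne\emptyset$, Lagrange inversion shows that the coefficient of $\prod_{r\in I}\theta_r$ in $u^m/m$ is $\p_x^{|I|-1}x^{m+d_I+|I|-1}$. This holds for all integers $m$, if $u^m/m$ is replaced by $\log(u/x)$ for $m=0$. Let $I$ and $J$ index the variables $\theta_r$ taken from $u(x)$ and $u(y)$ respectively. The case $I=\emptyset$ gives only negative powers of $x$. The case $J=\emptyset$ gives the first term of $M_{ij}$. In the remaining cases $m=d_I-i$ must be positive, and we get the other terms.
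\end{proof}

\begin{example}
For $g=2$, Corollary~\ref{c2} gives the familiar free energy of a point,
\[
\HH_2(\lambda_0;\bT)=\frac{V_4}{1152V_1^2}-\frac{7V_2V_3}{1920V_1^3}+\frac{V_2^3}{360V_1^4}.
\]
For $g=3$, its four terms give
\[
\int_{\Mb_{3,1}}\psi_1^6\lambda_1=\frac{372589-176400-20139+350}{3600\cdot967680}=\frac7{138240}.
\]
Theorem~\ref{t2} gives $\HH_2(\lambda_2\lambda_0;\bT)=7V_2/5760$ and $\HH_3(\lambda_3\lambda_1;\bT)=(41V_1V_3+31V_2^2)/1451520$. The last two values agree with those obtained from the $\lambda_g$ theorem and Mumford's formula for $\lambda_1$.
\end{example}

\end{document}
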